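\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\FF{{\mathcal F}}
\def\NN{{\mathcal N}}
\def\OO{{\mathcal O}}
\def\BB{{\mathcal B}}
\def\ff{{\mathfrak f}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\Gr{{\rm Gr}}
\def\Aut{{\rm Aut}}
\def\Disc{{\rm Disc}}
\def\one{{\bf 1}}
\def\e{{\epsilon}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\title{Counting quintic fields by van der Corput's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We apply van der Corput's third derivative test, in seven variables, to the lattice point problem behind the count of quintic fields. This gives the error term $O(X^{37/40+\e})$ for quintic fields of bounded discriminant, and $O(X^{27/28+\e})$ for $S_5$-quintic fields.
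\end{abstract}

\section{Introduction}
Bhargava \cite{Bd} found the asymptotic number of quintic fields by counting lattice points in a $40$-dimensional representation. Applications to class groups \cite{EPW} and genus numbers \cite{MTT} need a power saving in this count. The first one is due to Shankar and Tsimerman \cite{ST}, who obtained the error term $O(X^{399/400+\e})$ for $S_5$-fields. The exponent $199/200$ appears in \cite{EPW,MTT}. Bhargava, Cojocaru and Thorne have announced that there are $O(X^{39/40+\e})$ quintic fields with Galois group other than $S_5$ (see \cite{MTT}). The asymptotic results all rest on Bhargava's count of quintic rings, whose own error term is $O(X^{39/40})$.

In this paper we triple that saving, and carry it through the sieve to fields without loss. Put $d_0=\frac1{240}$, $d_1=\frac1{24}$, $d_2=\frac1{16}$ and $c_i=d_i\prod_p(1+p^{-2}-p^{-4}-p^{-5})$.

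\begin{theorem}\label{main}
The number $M_5^{(i)}(X)$ of quintic fields with $i$ complex places and absolute discriminant less than $X$ satisfies
$$M_5^{(i)}(X)=c_iX+O_\e(X^{\frac{37}{40}+\e}).$$
\end{theorem}

\begin{theorem}\label{main2}
Only $O_\e(X^{27/28+\e})$ of these fields have Galois group other than $S_5$. Hence the number of $S_5$-fields among them is
$$N_5^{(i)}(X)=c_iX+O_\e(X^{\frac{27}{28}+\e}).$$
For $i=1$ the error term is $O_\e(X^{37/40+\e})$.
\end{theorem}

The last assertion holds because a transitive subgroup of $S_5$ containing a transposition is $S_5$. For $i=0,2$ the weaker exponent comes only from our bound for the other Galois groups. We do not expect either exponent to be optimal. The $b$-function \eqref{bfun} allows secondary terms of size $X^{9/10}$ and $X^{5/6}$, and our method reaches neither.

\subsection{Sketch of the argument}
We count quadruples $(x_1,\dots,x_4)$ of alternating $5\times5$ matrices with entries of size $\lambda=X^{1/40}$, and must save a factor $\lambda^3$. The discriminant does not change when real multiples of $x_1,x_2,x_3$ are added to $x_4$. So, once the first three matrices are fixed, the $\lambda^{10}$ choices of $x_4$ project to a lattice in $\R^7$ with about $N=\lambda^{10/7}$ points in each direction. The level sets of the discriminant in this space contain no lines. We show that this makes their third derivatives nondegenerate, and that van der Corput's method then saves $N^{21/10}=\lambda^3$.

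To sieve to fields we pass from nonmaximal rings to their overrings, as is done for cubic fields in \cite{BST,BTT}. The subrings of index $p$ correspond to lines on a quintic del Pezzo surface modulo $p$. Their number is therefore a sum of indicator functions of lattices, and our estimate applies to each lattice. A few of the lattices are too skew for this. We bound their contribution by subtracting all the others from a smoothed count, which we evaluate using a differential operator as in Sato and Shintani \cite{SS}.

\subsection{Outline of the paper}
Section 2 recalls the parametrization and treats the cusp and the congruence conditions. Section 3 contains the lattice point estimate. We prove Theorem \ref{main} in \S4 and Theorem \ref{main2} in \S5.

Fix a large constant $p_0$, call the primes $p>p_0$ \emph{large}, and put $P=\prod_{p\le p_0}p^2$. A \emph{modulus} is a squarefree product of large primes. We write $q\sim Q$ for $Q\le q<2Q$, and allow $\e$ to change from line to line.

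\section{Quintic orders}

\subsection{Parametrizing quintic rings}
Let $V$ be the space of quadruples $x=(x_1,\dots,x_4)$ of alternating $5\times5$ matrices, with its action of $G=(\GL_4\times\GL_5)/{\mathbb G}_m$. The discriminant is an irreducible form of degree $40$ on $V$. We identify $V$ with its dual by the dot product.

\begin{theorem}[Bhargava \cite{Bq}, O'Dorney {\cite[\S4]{OD}}]\label{param}
Over $\Z$, $\Z_p$ or a field $k$, the $G$-orbits on $V$ correspond to pairs $(R,R')$ of a quintic ring and a sextic resolvent, and $\Disc(x)=\Disc(R)$. Every quintic ring has a resolvent. Over $k$ it is unique, and the stabilizer is $\Aut(R)$, unless $R$ is very degenerate. Over $\Z_p$ it is unique unless $R/p$ is very degenerate.
\end{theorem}

The \emph{very degenerate} algebras are $A_0=k\times k[\varepsilon_1,\varepsilon_2,\varepsilon_3]/(\varepsilon_1,\varepsilon_2,\varepsilon_3)^2$ and two local algebras with residue field $k$. None is Gorenstein.

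The ring $R_x$ attached to $x$ has structure constants polynomial in $x$. Its basis modulo $1$ transforms like $x_1,\dots,x_4$ under $\SL_4\times\SL_5$, and scales by $\lambda^5$ when $x$ scales by $\lambda$. We call $x\in V(\Z)$ \emph{irreducible} if $R_x\otimes\Q$ is a field. The \emph{index} of $x$ is that of $R_x$ in the maximal order. Maximality at $p$ depends only on $x$ modulo $p^2$.

An algebra is \emph{curvilinear} if its local factors have embedding dimension at most $1$, as the reductions of maximal orders do. Let $\Gr\subset\P^9$ be the Grassmannian of matrices of rank $2$, cut out by the five Pfaffians. If $R_x$ is curvilinear, then $\P\langle x_1,\dots,x_4\rangle\cap\Gr$ is a copy of ${\rm Spec}\,R_x$ spanning $\P^3$ (see \cite{Bq,Cas}).

Let $\NN\subset V$ be the locus where $R_x$ is not curvilinear. Let $Y_3$ (resp.\ $Y_4$) be the union of $\NN$ with the locus where $R_x$ has at most two geometric points (resp.\ one). By Theorem \ref{param}, a curvilinear algebra $A$ over a field with $1/w$ elements occurs with density
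$$(1-w)(1-w^2)^2(1-w^3)^2(1-w^4)^2(1-w^5)/|\Aut A|.$$
Summing over the possible non-\'etale parts gives $\sum_A1/|\Aut A|=1+w+3w^2+5w^3+O(w^4)$, so these densities add up to $1+O(w^4)$. Also $|\Aut A|\asymp w^{-c}$ if $A$ has $5-c$ geometric points. Thus $\NN$ and $Y_4$ have codimension at least $4$, and $Y_3$ has codimension at least $3$.

We also use the $b$-function \cite{Oz,Uk}. We have $\Disc(\partial)\Disc^{s+1}=b(s)\Disc^s$, where up to a constant
\begin{equation}\label{bfun}
b(s)=(s+1)^8\prod_{\alpha\in\{\frac13,\frac14,\frac16\}}\bigl((s+1)^2-\alpha^2\bigr)^4\prod_{\alpha\in\{\frac1{10},\frac3{10}\}}\bigl((s+1)^2-\alpha^2\bigr)^2.
\end{equation}

Let $K$ be an \'etale quintic $\Q_p$-algebra with discriminant $p^{d(K)}$. For a $G(\Z_p)$-invariant function $\phi$ on $V(\Z_p)$ put
$$Z_K(\phi;u)=\sum_{(R,R')}\phi(R,R')\,u^{v_p[\OO_K:R]},$$
summed over the orders $R\subset K$ and their resolvents. The orbit of $x$ has measure $\asymp|\Disc(x)|_p$, so
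\begin{equation}\label{mass}
Z_K(|\phi|;p^{-2})\ll p^{d(K)}\int_{V(\Z_p)}|\phi|.
\end{equation}

\begin{lemma}\label{index}
We have $Z_K(\one_{\rm nonmax};p^{-2})\ll p^{-2}$. The number of $G(\Z)$-orbits with $0<|\Disc|\le X$ and index at least $n$ is $O(X^{1+\e}n^{-3/4})$. Moreover, if $\phi=\prod_{p\mid q}\phi_p\ge0$, then
\begin{equation}\label{rankin}
\sum_{\text{orbits}}\frac{\phi(x)}{|\Disc(x)|^{1+\e}}\ll\sum_K\frac{1}{|\Disc(K)|^{1+\e/2}}\prod_{p\mid q}Z_{K\otimes\Q_p}(\phi_p;p^{-2}),
\end{equation}
where the orbits have nonzero discriminant and $K$ runs over the \'etale quintic $\Q$-algebras.
\end{lemma}

\begin{proof}
Write $Z_K(1;u)=1+\sum_{k\ge1}r_ku^k$. There are $O(1)$ orders of index $p$ in $\OO_K$, and they are Gorenstein, so $r_1\ll1$. By \eqref{bfun}, the log canonical threshold of $\Disc$ is at least $2/3$ (see \cite{Kol}). The formulas of Igusa and Denef in terms of a resolution \cite{Den} then show that $v_p(\Disc)=j$ holds on a set of measure $\ll(j+1)^{40}p^{-\lceil2j/3\rceil}$, uniformly in $p$. By \eqref{mass},
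$$r_k\ll k^{40}p^{\lfloor(2k+d(K))/3\rfloor}.$$
Since $d(K)\le4$ for $p>5$, the first claim follows.

We also see that $Z_K(1;p^{-5/4})$ is always $O(1)$, and is $1+O(p^{-5/4})$ for unramified $K$. For a global algebra, the product of these factors is therefore $O(|\Disc(K)|^\e)$. Orbits are determined locally, and there are $O(X^{1+\e})$ \'etale quintic algebras of absolute discriminant at most $X$. This gives \eqref{rankin}. It also gives the second claim, on weighting an orbit of index $m$ by $(m/n)^{3/4}(X/|\Disc|)^{1+\e}$.
\end{proof}

\subsection{Counting quintic rings}
We use a smooth form of the averaging method of \cite{Bd}. Let $V^{(i)}\subset V(\R)$ be the open orbit with $i$ complex places. Let $\FF$ be a fundamental domain for $G(\Z)$ in $G^1=\SL_4^\pm(\R)\times\SL_5(\R)$, contained in a Siegel set. For $f\in C_c^\infty(V^{(i)})$ put $w_f(t)=\int_{G^1}f(t^{1/40}gx_0)\,dg$, where $x_0\in V^{(i)}$ has absolute discriminant $1$. For $G(\Z)$-invariant $\phi$ we have
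\begin{equation}\label{avg}
\sum_{\text{irred.\ orbits}}\frac{\phi(x)}{|{\rm Stab}(x)|}\,w_f\Bigl(\frac{|\Disc(x)|}{\lambda^{40}}\Bigr)=\int_\FF\sum_{x\text{ irred.}}\phi(x)f(g^{-1}x/\lambda)\,dg.
\end{equation}
The \emph{expected value} of a sum over a lattice coset, with a periodic weight, is the corresponding integral times the mean of the weight, divided by the covolume.

Write $g=ag_1$ with $g_1$ bounded and $a=({\rm diag}(t_1,\dots,t_4),{\rm diag}(t_1',\dots,t_5'))\in G^1$. We choose $a$ so that the ratios $e^{\alpha_k}=t_{k+1}/t_k$ and $e^{\beta_j}=t'_{j+1}/t'_j$ lie in $\{1,2,4,\dots\}$. The points $x$ in \eqref{avg} lie in a box with sides $\asymp\lambda t_kt_i't_j'$. The shortest side is $B=\lambda t_1t_1't_2'=\lambda e^{-\varpi}$, and the $g$ with a given $a$ have measure $O(e^{-\Delta})$, where
\begin{align*}
\varpi&=\tfrac14(3\alpha_1+2\alpha_2+\alpha_3)+\tfrac15(3\beta_1+6\beta_2+4\beta_3+2\beta_4),\\
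\Delta&=3\alpha_1+4\alpha_2+3\alpha_3+4\beta_1+6\beta_2+6\beta_3+4\beta_4.
\end{align*}
Thus
\begin{equation}\label{haar}
\Delta-3\varpi=\tfrac34\alpha_1+\tfrac52\alpha_2+\tfrac94\alpha_3+\tfrac{11}5\beta_1+\tfrac{12}5\beta_2+\tfrac{18}5\beta_3+\tfrac{14}5\beta_4,
\end{equation}
and so $\int_\FF B^{-3}dg\ll\lambda^{-3}$. The \emph{main body} is the part of $\FF$ where $B\ge1$, and the \emph{cusp} is the rest.

\begin{lemma}\label{cusp}
For bounded $\phi$, the right side of \eqref{avg} changes by $O(\lambda^{37+\e})$ if we integrate only over the main body and sum over all $x\in V(\Z)$.
\end{lemma}

\begin{proof}
Write $a_{ij},\dots,d_{ij}$ for the entries of $x_1,\dots,x_4$. In the cusp put $z=\log(1/B)>0$. By \cite[Lemma 10]{Bd}, the box contains no irreducible point unless the sides of $a_{25},a_{34},b_{15},b_{24},c_{14},c_{23},d_{13}$ are all $\gg1$. Then only thirteen sides can be small. Comparing them with these seven and with $a_{12}$, the logarithms of their reciprocals are at most the following, up to $O(1)$:
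$$
\begin{array}{llll}
a_{12},a_{13},b_{12}:\ z, & a_{14}:\ \beta_1+\beta_4, & a_{15}:\ \beta_1, & a_{23}:\ \beta_3+\beta_4,\\
a_{24}:\ \frac12(\alpha_1+\beta_4), & b_{13}:\ \alpha_2+\alpha_3, & b_{14}:\ \alpha_2, & b_{23}:\ \beta_3,\\
c_{12}:\ \beta_2+\beta_3, & c_{13}:\ \alpha_3, & d_{12}:\ \beta_2.&
\end{array}
$$
So the number of points in the box is
$$\ll\lambda^{40}\exp\bigl(3z+\tfrac12\alpha_1+2\alpha_2+2\alpha_3+2\beta_1+2\beta_2+3\beta_3+\tfrac52\beta_4\bigr).$$
Now $z=\varpi-\log\lambda$, and each coefficient of an $\alpha_k$ or $\beta_j$ here is smaller than in \eqref{haar}. Hence the cusp contributes $O(\lambda^{37})$. (Canning and Larson \cite{CL} use inequalities of this kind for Hurwitz spaces.)

In the main body $t_1\ge1/\lambda$, so nonzero vectors in the Minkowski lattice $R_x/\Z$ have length $\gg\lambda^5t_1\ge\lambda^4$. If $x$ is reducible of index $n$, then $R_x$ contains $n$ times a nontrivial idempotent, and so $n\gg\lambda^4$. By Lemma \ref{index} there are $O(\lambda^{37+\e})$ such orbits.
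\end{proof}

A \emph{cube} is a set $y_0+\Z^{4\times10}E$ carrying a weight $W(y/B)$. Here $y_0\in V(\Z[1/P])$, and $E$ is an integral $10\times10$ matrix with $\|E\|\|E^{-1}\|\ll1$. The function $W$ lies in a bounded family of smooth functions supported in a fixed compact subset of $\{\Disc\ne0\}$. The \emph{side} of the cube is $\rho=B/\|E\|$.

For $g$ in the main body, substitute
$$x_{k,ij}=P\,\frac{t_kt_i't_j'}{t_1t_1't_2'}\,y_{k,ij}.$$
This splits the sum over $V(\Z)$ into $\asymp(\lambda/B)^{40}$ cubes with $E=1$, which we call \emph{base cubes}. The substitution lies in $G(\Z_p)$ for large $p$, and maximality at the primes $p\le p_0$ is constant on each base cube.

\subsection{Congruence conditions}
A \emph{flag} $\ff$ modulo $p$ is a pair of subspaces $v\subset U$ of $\F_p^5$ of dimensions $1$ and $3$. Equivalently, it is a line $\P(v\wedge U)$ on the Grassmannian. There are $\asymp p^8$ flags. Let $V_\ff\subset V$ be the subspace of codimension $8$ where all four $x_k$ vanish on $v\wedge U$, and put
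$$\ell_p(x)=\#\{\ff:x\in V_\ff\}.$$

\begin{lemma}\label{lines}
Let $p$ be large.
\begin{itemize}
\item[(a)] If $x\in V(\F_p)$ is not in $\NN$, then $\ell_p(x)$ is the number of subalgebras of codimension $1$ in $R_x$. In particular it is $O(1)$.
\item[(b)] $\NN\cap V_\ff$ has codimension at least $3$ in $V_\ff$, and $\ell_p^2$ has mean $O(1)$.
\item[(c)] $Z_K(\ell_p\one_\NN;p^{-2})$ is always $O(1)$, and is $O(p^{-3})$ if $K$ is unramified.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Such subalgebras correspond to subschemes of length $2$ of the finite Pfaffian scheme $\Gamma\subset\P^3$. Write $x(z)=\sum z_kx_k$. Suppose that $x(z)v=0$ on a linear space of $z$. There the Pfaffians are multiples of a single quadratic form, so the space is at most a line in $\P^3$, and if it is a line it meets $\Gamma$ in length $2$. A flag through $x$ gives such a line, and $v$ then determines $U$.

Conversely, on the line spanned by a subscheme of length $2$, the vector of Pfaffians is a quadratic form times a constant vector $v$. This vector satisfies $x(z)v=0$ on the line, and so gives a flag. The two constructions are inverse.

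(b), (c) Two lines on the Grassmannian are equal, meet in a point, or are skew. The corresponding varieties of triples $(x,\ff,\ff')$ with $x\in V_\ff\cap V_{\ff'}$ are irreducible, of dimensions $8+32$, $12+28$ and $16+24$. So $\ell_p^2$ has bounded mean. Each of the three varieties dominates $V$, since a general $x$ cuts out a quintic del Pezzo surface, which has both meeting and skew lines.

Hence, if the flags through $x$ form a family of dimension $j\ge1$ on a stratum of codimension $c$, then $c\ge2j+1$. On $\NN$ we also have $c\ge4$, and so $c-j\ge3$. As $G$ is transitive on flags, this proves (b). With \eqref{mass} it proves (c) for unramified $K$. For general $K$, use Lemma \ref{index} on the strata with $j\le2$, where $\ell_p\ll p^2$. On the strata with $j\ge3$, use \eqref{mass} and $c-j\ge4$.
\end{proof}

We need two forms of the geometric sieve (compare \cite{Bg}).

\begin{lemma}\label{geo}
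Let $\rho\gg1$.
\begin{itemize}
\item[(a)] For each $p$ dividing a modulus $m$, let $Z_p\subset{\mathbb A}^n_{\F_p}$ have bounded complexity and codimension at least $c_p$. Put $m^{(k)}=\prod_{c_p\ge k}p$. Then a box of side $\rho$ contains
$$\ll m^\e\rho^n\prod_{k=1}^n\bigl(1/m^{(k)}+1/\rho\bigr)$$
integer points lying in every $Z_p$.
\item[(b)] Let $Y\subset{\mathbb A}^n_\Z$ be fixed, of codimension $c$, and suppose $p_0$ is large in terms of $Y$. Let $y$ run over a box with $\rho$ points on each side in a coset $y_0+h\Z^n\subset\Z[1/P]^n$, all these points having height at most $H$. The number of pairs $(y,m)$ with $y\notin Y(\Q)$, with $m\ge D$ a modulus prime to $h$, and with $y\in Y$ modulo $m$, is
$$\ll H^\e\rho^n(1/D+1/\rho)^{c-1}.$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Forget the last coordinate, separate the finite fibres from the others, and use induction. This splits $Z_p$ into $O(1)$ pieces, on each of which at least $c_p$ coordinates take $O(1)$ values once the earlier coordinates are fixed. So the count is $\ll m^\e\max\prod_i(1+\rho/m_i)$, where each $p$ divides at least $c_p$ of $m_1,\dots,m_n$. Replacing two of the $m_i$ by their gcd and lcm does not decrease the product, which gives the claim.

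(b) After a unimodular change of variables, each of the last $c$ coordinates satisfies on $Y$ a monic polynomial over the first $n-c$. Fix the first $n-c$ coordinates. If one of these polynomials is nonzero at $y$, fix its variable too. Then $m$ has $O(H^\e)$ choices, and each of the other $c-1$ coordinates has $O(m^\e(1+\rho/m))$ choices. There remain $O(\rho^{n-c})$ points, each with $O(H^\e)$ choices of $m$.
\end{proof}

\section{Applying van der Corput's method}

\subsection{A lattice point estimate}
Let $F$ be a smooth function on an open subset of $\R^7$. Call a point \emph{generic} if $dF\ne0$ there, $D^2F$ is nondegenerate on $\Pi=\ker dF$, and no nonzero $v\in\Pi\otimes\C$ satisfies
\begin{equation}\label{generic}
D^2F(v,v)=0,\qquad D^3F(v,v,\cdot)|_\Pi\in\C\cdot D^2F(v,\cdot)|_\Pi.
\end{equation}
This condition depends only on the level hypersurface through the point.

\begin{proposition}\label{vdc}
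Let $W\in C_c^\infty(\R^3\times\R^7)$, and suppose that the projection of its support to $\R^7$ consists of generic points for $F$. Let $L\subset\R^3\times\R^7$ be a lattice whose dual has no nonzero vector $(\xi_0,\xi)$ with $|\xi_0|\le N^\e$ and $|\xi|\le N$. Then, for every translate $L'$ of $L$ and every real $c$,
$$\sum_{(a,x)\in L',\ F(x)<c}W(a,x)=\frac1{{\rm covol}(L)}\Bigl(\int_{F<c}W+O(N^{-\frac{21}{10}+O(\e)})\Bigr).$$
The estimate is uniform over compact families of $W$ and $F$.
\end{proposition}

Locally the hypersurface is a graph $z=h(y)$, with $x=(y,z)\in\R^6\times\R$. For $\pi=(y,t)$ with $|t|\asymp1$, put $\Phi(\pi)=th(y)$. For $w=(w_y,w_t)\in\R^6\times\R$ put
$$M(\pi,w)=D^3\Phi_\pi(w,\cdot,\cdot)=\begin{pmatrix}th'''(w_y)+w_th''&h''w_y\\(h''w_y)^{\rm T}&0\end{pmatrix}.$$
Let $\sigma_1\ge\dots\ge\sigma_7$ be its singular values, and set
$$f_\delta(\pi,w)=\prod_{j=1}^7\min(1,\delta/\sigma_j).$$
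The $v$ in a unit cube for which $Mv$ lies in a given ball of radius $\delta$ have measure $O(f_\delta)$. Also $f_\delta$ changes by a bounded factor when $M$ changes by $O(\delta)$.

The next lemma adapts an argument of Davenport \cite{Dav}, in the quantitative form given by Rydin Myerson \cite{RM}. Our cubic form has one singular point, which needs separate treatment.

\begin{lemma}\label{measure}
For $0<\delta\le1$ we have $\displaystyle\int_{|w|\ll1}f_\delta(\pi,w)\frac{|w|}{|w_y|}\,dw\ll\delta^{7-\e}$, uniformly in $\pi$.
\end{lemma}

\begin{proof}
By scaling and dyadic decomposition we may restrict to $|w|\asymp1$. Suppose first that $|w_y|\asymp r$ is small. Then $\sigma_6\asymp1$, and $\det M$ is a unit times $h''(w_y,w_y)+O(r^3)$, a function whose gradient has size $r$. So the set where $\sigma_7\le\tau$ has measure $O(r^4\tau)$. This range contributes $O(r^3\delta^{7-\e})$, which is summable over dyadic $r$.

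Now let $|w_y|\gg1$. By \eqref{generic}, the only complex $v$ with $D^3\Phi(v,v,\cdot)=0$ are those with $v_y=0$, and the nonzero ones are not in $\ker M(\pi,w)$. So on a subspace $U\subset\ker M(\pi,w)$ of dimension $j$, the quadratic forms $M(\pi,w')|_U$ for $w'\in\R^7$ have no common nonzero complex zero. Thus $w'\mapsto M(\pi,w')|_U$ has rank at least $j$. By compactness, this map has $j$ singular values $\gg1$ whenever $M(\pi,w)$ is small enough on $U$.

It suffices to show that, for dyadic $\tau_1\ge\dots\ge\tau_7$, the set where all $\sigma_j\asymp\tau_j$ has measure $O(\tau_1\cdots\tau_7)$. Let $A$ be a large constant, and call $k$ a \emph{gap} if $\tau_{k+1}\le\tau_k/A$. For a gap $k$, consider the minors of $M$ of size $k+1$, divided by $\tau_1\cdots\tau_k$. On our set they are $O(\tau_{k+1})$ and have bounded gradients.

In an eigenbasis $v_1,\dots,v_7$ at $w$, take the minor with rows $1,\dots,k,a$ and columns $1,\dots,k,b$, where $a,b>k$. Its normalized derivative in the direction $w'$ is a unit times $M(\pi,w')(v_a,v_b)+O(|w'|/A)$. By the previous paragraph, the gradients of the normalized minors form a matrix with $7-k$ singular values $\gg1$.

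Now choose polynomials $\Psi_7,\dots,\Psi_1$ in turn. For $\Psi_j$ take a normalized minor belonging to the largest gap $k<j$, or a coordinate if there is no such gap. Then $\Psi_j\ll\tau_j$. Since $7-k>7-j$, we can keep the gradient of $\Psi_j$ at distance $\gg1$ from the span of those already chosen. So $\Psi$ has Jacobian $\gg1$ at $w$. There are $O(1)$ possible maps $\Psi$, and each has bounded multiplicity where its Jacobian is nonzero, by B\'ezout's theorem. The measure bound follows by a change of variables.
\end{proof}

\noindent{\bf Proof of Proposition \ref{vdc}:}
Write $\lesssim$ for $\ll N^{O(\e)}$. By transference, and after passing to a sublattice, we may assume that $L$ has a bounded basis and covolume $\asymp1$ once $\R^3$ is dilated by $N^\e$ and $\R^7$ by $N$. Put $\mathcal P=1/{\rm covol}(L)$. We consider only vectors of $L$ and $L^*$ whose $\R^3$-component is $\lesssim1$, and denote them by their $\R^7$-components $u$ and $\xi$. A ball of radius $1/N$ contains $\lesssim1$ vectors $u$, and a ball of radius $N$ contains $\lesssim1$ vectors $\xi$.

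We may assume that $W\ge0$ has small support and that the region is $z<h(y)$. Put $T_1=N^{21/10}$. Up to a negligible error, the indicator of the region lies between two smooth functions of $z-h(y)$ whose frequencies are $\lesssim T_1$ and whose integrals differ by $\lesssim1/T_1$. After a dyadic decomposition, it suffices to show that
$$S_T=\sum_{(a,x)\in L'}W(a,x)\int\kappa(t/T)\,e^{2\pi it(z-h(y))}\,\frac{dt}T$$
differs from its expected value by $\lesssim\mathcal P/T_1$. Here $1\le T\lesssim T_1$, and $\kappa$ is uniformly smooth and supported where $|t|\asymp1$.

Suppose $T\le N^{3/2}$. By stationary phase in the eight variables $(x,t)$, the Fourier transform of the summand is $O(T^{-4})$, and it is negligible for $|\xi|>TN^{\e}$. Poisson summation gives an error $\lesssim\mathcal PT^{-4}(T/N)^7\le\mathcal PN^{-5/2}$.

Now let $T>N^{3/2}$. The expected value is negligible, and we shall prove that
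\begin{equation}\label{third}
S_T\lesssim\mathcal P^{1/2}T^{2/3}.
\end{equation}
This suffices, as $\mathcal P\gg N^7$.

Put $\eta=T^{-1/3}$, and split the range of $(y,z,t/T)$ smoothly into boxes of side $\eta$. Integration over $t$ shows that only the boxes within $O(\eta)$ of the hypersurface matter. There are $O(1)$ of them for each point $\pi=(y,t/T)$ of a grid of spacing $\eta$. On a box, the phase is a quadratic polynomial plus a function that is uniformly smooth in the rescaled variables, and we absorb the latter into the amplitude.

Let $\Theta$ be the contribution of one box. Expand $|\Theta|^2$, writing the second point as $(x+u,t+s)$. For fixed $(u,s)$ the phase is linear in $(x,t)$. Apply Poisson summation in $x$ and integrate over $t$. For a given dual vector $\xi$, the variable $s$ is confined to within $\lesssim1/\eta=\eta^2T$ of $\xi_z$. We obtain
$$|\Theta|^2\lesssim\mathcal P\eta^7\cdot\eta\cdot\eta^2\,\nu(\pi).$$
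Here $\nu(\pi)$ counts the pairs $(u,\xi)$ for which $\hat u=u/\eta$ and $\hat\xi=\xi/(\eta T)$ are $O(1)$ and
\begin{equation}\label{pair}
|w^*-D^2\Phi_\pi w|\lesssim\eta,\qquad\text{where }\ w=(\hat u_y,\hat\xi_z),\quad w^*=(-\hat\xi_y,\hat u_z).
\end{equation}
Note that $D^2\Phi_\pi w=(th''\hat u_y+\hat\xi_zh',\ h'\cdot\hat u_y)$, where $t$ now denotes the last coordinate of $\pi$. There are $O(\eta^{-7})$ boxes, and \eqref{pair} is stable when $\pi$ moves by $\eta$. So by Cauchy--Schwarz, \eqref{third} follows from
\begin{equation}\label{goal}
\int\nu(\pi)\,d\pi\lesssim1.
\end{equation}

The points $\hat u$ and $\hat\xi$ have spacings $\delta_u=T^{1/3}/N$ and $\delta_\xi=N/T^{2/3}$. Both are at most $1$, and their product is $\eta$. Let $\delta$ be the larger and $\delta'$ the smaller. On a cube of side $\delta'$ in $\pi$, the map $\pi\mapsto D^2\Phi_\pi w$ is affine up to $O(\delta'^2)=O(\eta)$, with derivative $M(\pi,w)$. So \eqref{pair} holds on a fraction $\lesssim f_\delta(\pi,w)$ of that cube. Hence
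\begin{equation}\label{lin}
\int\nu(\pi)\,d\pi\lesssim\int\sum_{|w^*-D^2\Phi_\pi w|\lesssim\delta'}f_\delta(\pi,w)\,d\pi,
\end{equation}
and the same holds for any subset of the pairs.

\emph{Case $\delta=\delta_\xi$.} Restrict $w$ to a ball of radius $\delta$. Then $\hat\xi$ has $\lesssim1$ choices. As $h''$ is invertible, $\hat\xi$ determines $\hat u$ to within $\lesssim\delta'=\delta_u$. So the sum in \eqref{lin} is $\lesssim\delta^{-7}\int f_\delta\,dw\lesssim1$ by Lemma \ref{measure}.

\emph{Case $\delta=\delta_u$.} We first treat directly the $\lesssim1$ vectors with $|\hat u|\lesssim\delta$. Let $C$ be a large constant. For each $\pi$, there are $\lesssim1+|\hat u|/\delta'$ solutions $\hat\xi$ of \eqref{pair} with $|\hat\xi_z|\le C(|\hat u|+\delta')$. The last component of \eqref{pair} restricts $\pi$ to a set of measure $\lesssim\min(1,\eta/|\hat u|)$, so these pairs contribute $\lesssim1$. For any other solution we have $|\hat\xi|\lesssim|\hat\xi_z|$, and the first six components restrict $y$ to a set of measure $\lesssim(\eta/|\hat\xi_z|)^6$. These pairs contribute $\lesssim\eta^6\delta'^{-7}=\delta^6/\delta'\lesssim1$, because $\delta\lesssim N^{-3/10}$ and $1/\delta'\lesssim N^{2/5}$.

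The remaining $\hat u$ contribute only if $|\hat u_y|\asymp|\hat u|\ge\delta$. For such a $\hat u$, the sum over $\hat\xi$ in \eqref{lin} is
$$\lesssim\one\bigl[|\hat u_z-h'(y)\cdot\hat u_y|\lesssim\delta'\bigr]\ \frac1{\delta'}\int f_\delta(\pi,(\hat u_y,w_t))\,dw_t.$$
For each dyadic range of $|w|$, cover the range of $\pi$ by cubes of side $\asymp\delta/|w|$. On each cube $f_\delta$ is constant up to bounded factors. The function $\hat u_z-h'(y)\cdot\hat u_y$ has gradient $\asymp|\hat u_y|$. So the indicator is nonzero on a fraction $\lesssim\delta'|w|/(\delta|\hat u_y|)$ of the cube, and vanishes identically unless this function is $\lesssim\delta$ throughout the cube. For fixed $\pi$, this last condition leaves $\lesssim1$ vectors $\hat u$ with $\hat u_y$ in a given ball of radius $\delta$. The total is therefore
$$\lesssim\delta^{-7}\iint f_\delta(\pi,w)\frac{|w|}{|w_y|}\,dw\,d\pi\lesssim1$$
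by Lemma \ref{measure}. This proves \eqref{goal}. $\Box$

\subsection{The level sets of the discriminant}
For fixed $x_1,x_2,x_3$, the discriminant is a form of degree $10$ in $x_4$ on the $7$-dimensional quotient by $\langle x_1,x_2,x_3\rangle$. Call $x$ \emph{generic} if $\Disc(x)\ne0$ and $x_4$ is a generic point for this form.

\begin{lemma}\label{nolines}
Suppose that the plane $\P\langle x_1,x_2,x_3\rangle$ misses $\Gr$. Then $\Disc$ is not a nonzero constant on any complex line in the quotient. Moreover, the generic $x$ form a nonempty Zariski open subset of $V$, stable under $\GL_5$.
\end{lemma}

\begin{proof}
Suppose that $\Disc$ is a nonzero constant on the line $x_4+tx_5$. By homogeneity $x_1,\dots,x_5$ span a $\P^4$. Its intersection $\Gamma$ with the sixfold $\Gr\subset\P^9$ is connected, and all its components have dimension at least $1$. Projection from the plane is a finite map $\Gamma\to\P^1$, \'etale of degree $5$ over the affine line. So $\Gamma$ is a union of five curves of degree one, that is, of five lines. They are disjoint over the affine line, so by connectedness they all pass through one point $\omega$ at infinity.

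Since these lines lie on $\Gr$, the form $\omega$ has zero wedge product with each of the five points of $\Gamma$ at $t=0$. These points span $\langle x_1,\dots,x_4\rangle$. Hence every $x_k$ vanishes on the three-dimensional kernel of $\omega$. A one-parameter subgroup of $\SL_5$, with weights $(-2,-2,-2,3,3)$, then sends $x$ to $0$. So $\Disc(x)=0$, a contradiction.

Genericity is open and $\GL_5$-invariant. For nonemptiness we use a differentiation argument of a classical kind (compare \cite{Lan}). Fix $x_1,x_2,x_3$ as above, and let $D^k$ denote the derivatives of $\log\Disc$ on the quotient. Suppose that no point is generic. On some open set we can then choose an analytic vector $v\ne0$ with $D^1(v)=0$, which either lies in the radical of $D^2|_\Pi$ or satisfies \eqref{generic}.

Euler's identity $D^{k+1}(x_4,\dots)=-kD^k(\dots)$ extends these relations from $\Pi$ to the whole space. Differentiating $D^2(v,v)=0$ in a direction $w$ gives
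\begin{equation}\label{diff}
D^3(v,v,w)=-2D^2(v,\partial_wv).
\end{equation}
So in both cases $D^3(v,v,\cdot)=\gamma_3D^2(v,\cdot)$ for some function $\gamma_3$. Suppose that $D^k(v,\dots,v,\cdot)=\gamma_kD^2(v,\cdot)$. Then $D^k(v,\dots,v)=0$. Differentiating this and using \eqref{diff} gives the same relation for $k+1$, with $\gamma_{k+1}=k\gamma_k\gamma_3/2$. Thus all derivatives of $\log\Disc$ along $v$ vanish, which contradicts the first assertion.
\end{proof}

\subsection{Counting in a cube}

\begin{proposition}\label{cube}
Consider a cube of side $\rho\gg1$, and a modulus $r$ prime to $\det E$. Let $\psi=\prod_{p\mid r}\psi_p$, where each $\psi_p$ is a $G(\F_p)$-invariant function on $V(\F_p)$ bounded by $1$. For any interval $J$, the sum over the cube of
$$\psi(y)\,W(y/B)\,\one\bigl[|\Disc(y/B)|\in J\bigr]$$
differs from its expected value by $O(\rho^{37+\e}r^{27/10})$.
\end{proposition}

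\begin{proof}
The bound is trivial unless $r\le\rho^{10/9}$. Since $\SL_4(\Z)$ is Zariski dense in $\SL_4$, every point of nonzero discriminant has a generic $\SL_4(\Z)$-translate. By a partition of unity we may therefore assume that $W$ is supported on generic points. Use the coordinates $n=yE^{-1}$. The rows $n_k$ run over $r$-integral cosets of $\Z^{10}$ and have size $O(\rho)$.

Fix $n_1,n_2,n_3$. As a function of $n_4$, the weight $\psi$ is invariant under the lattice $L\subset\Z^{10}$ generated by $r\Z^{10}$ and by integral lifts of $n_1,n_2,n_3$ modulo $r$. The dual of $L/\rho$ consists of the vectors $\rho\xi/r$, where $\xi\in\Z^{10}$ and $\xi\cdot n_k\equiv0\pmod r$ for $k\le3$. Let $H$ be the least length of such a $\xi\ne0$ with $|\xi\cdot n_k|\le\rho^\e r$ for $k\le3$. Put $N=\rho H/r$.

Apply Proposition \ref{vdc} to each coset of $L$, taking $\R^3$ to be the span of $n_1,n_2,n_3$. The sum over $n_4$ differs from its expected value by $O(\rho^{10+\e}\min(1,N^{-21/10}))$.

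We now average over $n_1,n_2,n_3$. For a fixed $\xi$ with $|\xi|\le\rho$, each $\xi\cdot n_k$ has $O(\rho^\e)$ admissible values. Each value is taken by a proportion $O(\gcd(\xi)/(\rho|\xi|))$ of the $n_k$. Summing over $\xi$, we find that $H\le H_0$ for a proportion
\begin{equation}\label{short}
\ll\rho^{-3+\e}H_0^7
\end{equation}
of the triples. So the mean of $\min(1,N^{-21/10})$ is $\ll\rho^\e(\rho^{10/7}/r)^{-21/10}$, and the total error is $O(\rho^{37+\e}r^{21/10})$.

It remains to sum the expected values over $n_1,n_2,n_3$. Each is a uniformly smooth function of $(n_1,n_2,n_3)/\rho$ times the mean of $\psi$ over $n_4$. Every nonzero $G(\F_p)$-orbit has $\gg p^{10}$ elements, so by Parseval the nonzero Fourier coefficients of $\psi_p$ are $O(p^{-5})$. Poisson summation in $30$ variables gives the expected value, with an error
$$\ll\rho^{40+\e}\sum_{r_1\mid r}r_1^{-5}(r_1/\rho)^{30}\ll\rho^{10+\e}r^{25}.$$
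This is acceptable for $r\le\rho^{10/9}$.
\end{proof}

\section{Sieving to fields}

\subsection{A local identity}
For a power series $\Phi=\sum\phi_ju^j$ whose coefficients are functions on $V(\Z_p)$, put $\|\Phi\|=\sum_jp^{-37j/20}\sup|\phi_j|$. We extend $Z_K$ linearly to such series.

\begin{proposition}\label{identity}
For each large $p$ there is a series
$$\Phi_p=1-u\,\ell_p(1-\one_\NN)+\Phi^{(2)}+\Phi^{(3)}+\Phi^{(4)}-\one_{S_p}$$
such that $Z_K(\Phi_p;u)=1$ for every $K$, with the following properties.
\begin{itemize}
\item[(a)] The coefficients of each $\Phi^{(k)}$ are $G(\F_p)$-invariant functions of $x$ modulo $p$. Only $\Phi^{(4)}$ has a constant term.
\item[(b)] $\|\Phi^{(2)}\|\ll p^{-37/10}$, $\|\Phi^{(3)}\|\ll p^{-1}$ and $\|\Phi^{(4)}\|\ll1$. For $k=3,4$, the series $\Phi^{(k)}$ is supported on $Y_k$ modulo $p$.
\item[(c)] The set $S_p$ is $G(\Z_p)$-invariant and lies over $Y_4(\F_p)$. In each class modulo $p$ that it meets, it is given by three independent affine linear conditions on the next $p$-adic digit.
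\end{itemize}
\end{proposition}

\begin{proof}
The \emph{type} of a ring $R$ is the splitting symbol $(f_1^{e_1}f_2^{e_2}\cdots)$, which records the residue degrees and lengths of the local factors of $R/p$. The type $\sigma$ of $K$ is that of $\OO_K$.

First let $R_x$ be curvilinear of type $(1^5)$. Then $R_x=\Z_p[\vartheta]/(g)$, where $g=\vartheta^5+g_4\vartheta^4+\dots+g_0$ and $p$ divides every $g_j$. There are four cases.
\begin{itemize}
\item If $v_p(g_0)=1$, then $R_x$ is maximal.
\item If $v_p(g_0)>1=v_p(g_1)$, then $K$ has type $(1^41)$, and $R_x$ is the unique order of index $p$ obtained by gluing the two factors of $\OO_K$.
\item If $v_p(g_0),v_p(g_1)>1=v_p(g_2)$, then $g$ is an Eisenstein cubic times a quadratic congruent to $\vartheta^2$. Thus $R_x$ is the fibre product of a totally ramified maximal cubic order $\OO_3$, with uniformizer $\pi$, and a quadratic order $R_2$ with $R_2/p$ nonreduced. It is taken along any one of the $p-1$ isomorphisms $\OO_3/\pi^2\cong R_2/p$, and has index $p^2$ in $\OO_3\times R_2$.
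\item Otherwise $p^2$ divides $g_0,g_1,g_2$. This case defines $S_p$.
\end{itemize}
Fix $x$ modulo $p$, and fix the coordinates of $\vartheta$. Then $(g_0,g_1,g_2)/p$ modulo $p$ is an affine function of the next digit of $x$. By Theorem \ref{param} this function is surjective, since changing $\vartheta$ by a multiple of $p$ changes only $g_4$ modulo $p^2$. This proves (c). If $\chi$ is the indicator of the first three cases, then $Z_K(\chi;u)=1-\theta(\sigma)$, where
$$\theta=1-\one_{(1^5)}-u\one_{(1^41)}-\frac{(p-1)u^2}{1-u}\Bigl(\one_{(1^31^2)}+u\one_{(1^311)}+u\one_{(1^32)}\Bigr).$$

We obtain $\theta(\sigma)$ by M\"obius inversion in the lattice of orders of $K$. Every maximal suborder of $R$ contains $pR$. So the M\"obius function $\mu(R_1,R)$ vanishes unless $R_1$ is the preimage of a subalgebra $S$ of $A=R/p$. The type $\sigma(S,A)$ of $R_1$ is determined by $S\subset A$. Put
$$\mathcal M(A)=\sum_{S\subset A}\mu(S,A)\,\theta(\sigma(S,A))\,u^{{\rm codim}\,S}.$$
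Then $\sum_R\mathcal M(R/p)\,u^{v_p[\OO_K:R]}=\theta(\sigma)$.

We have $\mathcal M(A)=0$ if $A$ has type $(1^5)$. So the only very degenerate algebra that contributes is $A_0$. The rings with $R/p\cong A_0$ are uniquely of the form $\Z_p\times(\Z_p+p^kR_4)$, with $k\ge1$ and with $\Z_p\times R_4$ not very degenerate modulo $p$. The index of the first ring in the second is $p^{3k}$. All other contributing rings have a unique resolvent. Let $n_1(x)$ be the number of factors $\F_p$ of $R_x/p$. We may therefore take
$$\Phi_p=\chi+\one[R_x/p\text{ not very degenerate}]\Bigl(\mathcal M(R_x/p)+\frac{n_1(x)u^3}{1-u^3}\mathcal M(A_0)\Bigr).$$

It remains to sort the terms. The constant term is $1-\one_{S_p}$ minus the indicator of a subset of $\NN$. We bound $|\mu(S,A)|$ by the number of chains from $S$ to $A$. For $A_0$, there are $O(p^3)$, $O(p^5)$ and $O(p^6)$ chains ending in codimension $1$, $2$ and at least $3$. So the term containing $\mathcal M(A_0)$ has norm $O(p^{-17/4})$, and goes into $\Phi^{(2)}$.

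Suppose that $A$ is neither curvilinear, nor very degenerate, nor of type $(1^5)$. Its local factors have embedding dimension at most $2$, so it has $O(p)$ maximal subalgebras. There are then $O(p^{\min(2j-1,4)})$ chains ending in codimension $j\ge1$. So $\|\mathcal M(A)\|\ll1$, and these terms go into $\Phi^{(4)}$.

If $A$ is curvilinear, it has $O(1)$ maximal subalgebras, and $\mathcal M(A)$ has $O(1)$ terms. By Lemma \ref{lines}(a), its nonconstant part is $-u\ell_p$, up to a series of norm $O(p^{-37/10})$ and a series of norm $O(p^{-37/20})$ supported on $Y_3$.
\end{proof}

\subsection{Summing over flags}\label{flags}
Let $\chi_0$ be the indicator of maximality at all $p\le p_0$. Expand $\prod_{p>p_0}\Phi_p$, with $u=p^{-2z}$. Each term has the form $\pm\phi_q\chi\cdot(qn)^{-2z}$, where
$$\phi_q=\prod_{p\mid q}\ell_p(1-\one_\NN)\ll q^\e.$$
The factor $\chi$ is a product of coefficients of $\Phi^{(2)},\Phi^{(3)},\Phi^{(4)},\one_{S_p}$ over the primes dividing moduli $r,m_3,m_4,s$ respectively. The five moduli are pairwise coprime, and $rm_3\mid n$. Summing over the terms with given $q,r,m_3,m_4,s$, we have
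\begin{equation}\label{norms}
\sum n^{-37/20}\sup|\chi|\ll(rm_3m_4s)^\e\,r^{-37/10}m_3^{-1}.
\end{equation}
By Proposition \ref{identity}, and since there are $O(X^{1/4})$ cyclic quintic fields,
\begin{multline}\label{sieve}
M_5^{(i)}(X)-M_5^{(i)}(X/2)=O(X^{1/4})\\
+\sum_{\text{terms}}\pm\sum_{\substack{\text{irred.\ orbits in }V^{(i)}\\X/2\le(qn)^2|\Disc(x)|<X}}\frac{\chi_0(x)\phi_q(x)\chi(x)}{|{\rm Stab}(x)|}.
\end{multline}

Consider the \emph{block} of terms with $q\sim Q$ and $n\sim N$, and put $\lambda^{40}=X/(QN)^2$. We may assume $\lambda\gg1$. Fix $f\ge0$ with $w_f=1$ on $[1/100,1]$, and apply \eqref{avg}. Since $m_4s$ divides $\Disc(x)$, \eqref{norms} gives the pointwise bound
\begin{equation}\label{pointwise}
\sum_\chi|\chi(x)|\ll X^\e N^{37/20}.
\end{equation}
By Lemma \ref{cusp}, we may pass to all points in the main body, at a cost $O(X^\e\lambda^{37}QN^{37/20})$. The expected value of the cusp is no larger.

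Fix a base cube, and put $\rho_0=BQ^{-1/4}$. A flag modulo $q$ is a choice of flag modulo each $p\mid q$. It defines a lattice $\Lambda_\ff\subset\Z^{10}$ of index $q^2$, consisting of the matrices that vanish on each $v\wedge U$. Let $\rho(\ff)$ be $B$ times the length of a shortest nonzero vector of its dual.

Call $\ff$ \emph{exceptional} if $\rho(\ff)<1\le\rho_0$. Let $\BB$ be the contribution of the exceptional flags to
\begin{equation}\label{pure}
\sum_{q\sim Q}\int_{\text{main body}}\sum_{x\in V(\Z)}\phi_q(x)f(g^{-1}x/\lambda)\,dg.
\end{equation}

\begin{lemma}\label{first}
For $0<t\le\rho_0$ we have $\sum_{q\sim Q}q^{-8}\#\{\ff:\rho(\ff)\le t\}\ll X^\e Q\,(t/\rho_0)^5$.
\end{lemma}

\begin{proof}
Write a short dual vector in lowest terms as $\omega/q_1$, with $q_1\mid q$ and $q_1\sim Q_1$. Then $|\omega|\le H:=2Q_1t/B\ll Q_1$. For each $p\mid q_1$, the vector $\omega$ is a nonzero element of $v\wedge U$ modulo $p$. So $q_1$ divides the Pfaffians of $\omega$, and a proportion $O(q_1^{-5+\e})$ of the flags contain $\omega$. There are $O(Q/Q_1)$ multiples $q\sim Q$ of $q_1$.

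If the Pfaffians are not all zero, Lemma \ref{geo}(b) gives $O(X^\e H^8)$ pairs $(\omega,q_1)$. Otherwise there are $O(H^5)$ choices of $\omega$ by \cite{Sch}, and $O(Q_1)$ choices of $q_1$. The total is $\ll X^\e Q\bigl(Q_1^2(t/B)^8+(t/B)^5\bigr)$, as required.
\end{proof}

\begin{proposition}\label{block}
The block differs from its expected value by
$$O\bigl(X^\e N^{37/20}(\lambda^{37}Q^{7/4}+\BB)\bigr).$$
Also, \eqref{pure} equals its expected value plus $\BB+O(X^\e\lambda^{37}Q^{7/4})$.
\end{proposition}

\begin{proof}
We show that in each base cube, apart from the points counted with exceptional flags, the error is
\begin{equation}\label{target}
O(X^\e N^{37/20}B^{40}Q\rho_0^{-3}).
\end{equation}
There are $\asymp(\lambda/B)^{40}$ base cubes and $\int B^{-3}dg\ll\lambda^{-3}$, so the first assertion then follows from \eqref{pointwise}. The second is the same argument applied to the single term $\chi=1$. The bound \eqref{target} is trivial if $\rho_0<1$, so assume $\rho_0\ge1$.

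We first discard the terms with $m_4s^2>\rho_0$. Their expected value is acceptable, as they are supported on sets of density $\ll(m_4s)^\e m_4^{-4}s^{-7}$. We claim that there are $O(X^\e B^{40}\rho_0^{-3})$ corresponding triples $(y,m_4,s)$.
\begin{itemize}
\item For $s^2\le B$, apply Lemma \ref{geo}(b) to $m_4$ in each of the $O(s^{73+\e})$ relevant classes modulo $s^2$. This gives $O(X^\e B^{40}\rho_0^{-3}/s)$.
\item For $s\le B<s^2$, apply Lemma \ref{geo}(a) to the three linear conditions in each of the $O(s^{36+\e})$ relevant classes modulo $s$. This gives $O(X^\e B^{37}/s)$ points $y$.
\item For $s>B$, apply Lemma \ref{geo}(b) to $s$ and $Y_4$. This gives $O(X^\e B^{37})$ pairs $(y,s)$.
\end{itemize}
In the last two cases $m_4$ has $O(X^\e)$ choices, since it divides the discriminant. The claim follows.

Now expand $\phi_q$ as a sum over flags, and fix $\ff$ with $\rho=\rho(\ff)\ge1$. By transference, $\Lambda_\ff$ has a reduced basis of vectors of length $O(B/\rho)$. Multiplying these by powers of $2$, we split the points of the base cube lying in $V_\ff$ into $\asymp B^{40}q^{-8}\rho^{-40}$ cubes of side $\asymp\rho$. Expand $\prod_{p\mid q}(1-\one_\NN)$ as a sum over $e\mid q$. By Lemma \ref{lines}(b), each $p\mid e$ imposes a condition of codimension at least $3$ in such a cube.

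Put $m=em_3m_4s^2$. We claim that, in one such cube, each term differs from its expected value by
\begin{equation}\label{oneterm}
\ll X^\e\sup|\chi|\ \rho^{37}r^{27/10}\,\frac{1+\rho_0/\rho}{m_4s}.
\end{equation}
If $m\le\rho$, split the cube into classes modulo $m$. Only $O(X^\e m^{37}/(m_4s))$ of them meet the support. Each is a cube of side $\asymp\rho/m$, to which Proposition \ref{cube} applies.

If $m>\rho$, the expected value is itself within \eqref{oneterm}. So is the number of points in the support. To see this, apply Lemma \ref{geo}(a) in classes modulo $s^2$ if $s^2\le\rho$, in classes modulo $s$ if $s\le\rho<s^2$, and directly if $s>\rho$. In each case we get $O(X^\e\rho^{37}(1+m_4s^2/\rho)/(m_4s))$ points, and $m_4s^2\le\rho_0$. This proves \eqref{oneterm}.

Sum \eqref{oneterm} using \eqref{norms}. The sums over $r,m_3,m_4,s$ cost only $X^\e$, leaving
$$X^\e N^{37/20}B^{40}\sum_{q\sim Q}\ \sum_{\ff:\,\rho(\ff)\ge1}q^{-8}\rho(\ff)^{-3}\bigl(1+\rho_0/\rho(\ff)\bigr).$$
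By Lemma \ref{first} this is within \eqref{target}, and so is the expected value of the exceptional flags.
\end{proof}

\subsection{The exceptional flags}

\begin{lemma}\label{exceptional}
We have $\BB\ll X^\e\lambda^{37}Q^{37/20}$.
\end{lemma}

\begin{proof}
Fix $Q$, and let $J_f(\lambda)$ be \eqref{avg} with $\phi=\sum_{q\sim Q}\phi_q$. Its expected value is $c_Q\lambda^{40}$ for some constant $c_Q$. By Bhargava's count with congruence conditions \cite[\S2.7]{Bd}, we have $J_f(\lambda)\sim c_Q\lambda^{40}$ as $\lambda\to\infty$. By Lemma \ref{cusp} and the second part of Proposition \ref{block}, it suffices to prove that
\begin{equation}\label{smooth}
J_f(\lambda)=c_Q\lambda^{40}+O(\lambda^{37+\e}Q^{37/20+\e}).
\end{equation}

Put $f'=\Disc(\partial)(\Disc\cdot f)$. We first show that
\begin{equation}\label{special}
J_{f'}(\lambda)\ll\lambda^{37+\e}Q^{37/20+\e}
\end{equation}
for all $\lambda>0$. Put $D=\lambda^3Q^{-17/20}$. The bound is trivial if $D<1$. Otherwise use Lemma \ref{cusp} to pass to all points in the main body, and write
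$$\phi_q=\sum_{e\mid q}\mu(e)\phi_{q,e},\qquad\phi_{q,e}=\prod_{p\mid q}\ell_p\prod_{p\mid e}\one_\NN.$$
In the bounds below we omit factors $(\lambda Q)^\e$. By \eqref{rankin} and Lemma \ref{lines}, the terms with $e>D$ contribute
$$\ll\lambda^{40}\sum_K\frac1{|\Disc(K)|^{1+\e}}\sum_{e>D}\frac Qe\Bigl(\frac{\gcd(e,\Disc(K))}{e}\Bigr)^3\ll\frac{\lambda^{40}Q}D=\lambda^{37}Q^{37/20}.$$

For $e\le D$ apply Poisson summation. The Fourier transform of $f'$ is divisible by $\Disc$, so only dual vectors $y$ of nonzero discriminant occur. Take absolute values, extend the integral to $\FF$, and unfold. The orbit of $y$ then has weight $O(\lambda^{40}t^{-1-\e})$, where $t=(\lambda/q)^{40}|\Disc(y)|$. So the term $(q,e)$ contributes
$$\ll q^{40}\sum_{\text{orbits}}|\widehat\phi_{q,e}(y)|\,|\Disc(y)|^{-1-\e},$$
where $\widehat\phi_{q,e}$ denotes the normalized Fourier coefficients modulo $q$.

The coefficients of $\ell_p$ have $\ell^1$-norm $O(p^8)$, since $\ell_p$ is a sum of that many indicators of subspaces. Those of $\ell_p\one_\NN$ have $\ell^1$-norm $O(p^{20})$, by Parseval and Lemma \ref{lines}(b). By \eqref{mass} and \eqref{rankin}, the terms with $e\le D$ contribute
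$$\ll\sum_K\frac1{|\Disc(K)|^{1+\e}}\sum_{q\sim Q}\ \sum_{\substack{e\mid q\\e\le D}}(q/e)^8e^{20}\gcd(q,\Disc(K))^4\ll Q^{12}D^{12}=\lambda^{36}Q^{9/5}.$$
This proves \eqref{special}.

Integration by parts gives
$$\int f'\,|\Disc|^{z-1}=b(z-2)\int f\,|\Disc|^{z-1}.$$
By Mellin inversion, $J_{f'}=b(\mathcal D-2)J_f$, where $\mathcal D=\frac1{40}\lambda\frac d{d\lambda}$. By \eqref{bfun}, the polynomial $b(z-2)$ has no root in $(9/10,1)$. We can therefore invert its linear factors one at a time, integrating from $0$ for the roots at most $9/10$ and from $\infty$ for the others. This gives a solution of the differential equation obeying the bound in \eqref{special} for all $\lambda>0$.

It differs from $J_f$ by a combination of terms $\lambda^{40\gamma}\log^k\lambda$ with $b(\gamma-2)=0$. Now $J_f$ vanishes for small $\lambda$ and is asymptotic to $c_Q\lambda^{40}$ for large $\lambda$. So the combination is $c_Q\lambda^{40}$, which proves \eqref{smooth}.
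\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{block} and Lemma \ref{exceptional}, each of the $O(\log^2X)$ nonempty blocks in \eqref{sieve} equals its expected value up to
$$O\bigl(X^\e\lambda^{37}(QN)^{37/20}\bigr)=O(X^{37/40+\e}).$$
The expected value of a term is a fixed constant times $\pm X(qn)^{-2}\,{\rm mean}(\chi_0\phi_q\chi)$. By Proposition \ref{identity}, the series $\sum(qn)^{-37/20}|{\rm mean}(\phi_q\chi)|$ converges. So adding the expected values of the terms with $qn\gg X^{1/2}$ costs $O(X^{37/40})$.

Summing over dyadic ranges gives $M_5^{(i)}(X)=cX+O(X^{37/40+\e})$ for some constant $c$. By \cite[Theorem 1]{Bd}, we have $c=c_i$. $\Box$

\section{Fields with smaller Galois group}
We now prove Theorem \ref{main2}. Let $x$ correspond to the maximal order of a quintic field whose Galois group is not $S_5$, with $|\Disc(x)|\asymp X=\lambda^{40}$. Let $m$ be the product of the large primes dividing $\Disc(x)$. The Galois group contains no transposition, so for each $p\mid m$ the trace form of $R_x/p$ has corank at least $2$. Thus $m$ divides both $\Disc$ and its gradient at $x$. Also, $m$ determines $\Disc(x)$ up to $O(X^\e)$ choices.

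By Lemma \ref{cusp}, it suffices to count such $x$ in the main body. Fix $x_1,x_2,x_3$. Their plane misses $\Gr$, since otherwise it would contain all five conjugate points. Triples with this property form a single orbit under $\GL_3(\C)\times\GL_5(\C)$ by \cite{SK}. Since $\Disc$ is irreducible, it is therefore squarefree as a form in $x_4$.

Let $\Lambda$ be the image of $\Z^{10}$ in the quotient by $\langle x_1,x_2,x_3\rangle$. Let $\mu$ be its last successive minimum with respect to the image of the box containing $x_4$. Suppose that $\mu\le1$, and cover this image by lines parallel to the first vector of a reduced basis of $\Lambda$.

By Lemma \ref{nolines} and squarefreeness, the restriction of $\Disc$ to a general such line is nonconstant and has no repeated root. The lines where this fails lie on a proper subvariety of bounded degree, so they form a proportion $O(\mu)$ of all the lines. On any other line, $m$ divides the nonzero resultant of this restriction and its derivative. So $m$, then $\Disc(x)$, and then the point on the line have $O(X^\e)$ choices.

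Our points thus form a proportion $O(X^\e\mu)$ of the points of $\Lambda$ in the image of the box. The vectors $x_1,x_2,x_3$ lie in a bounded dilate of that box, so these points of $\Lambda$ all have comparably many lifts to a larger bounded dilate. The same proportion therefore holds for $x_4$ itself.

In the coordinates of a base cube, transference gives $\mu\ll1/(BH)$. Here $H$ is the least length of a nonzero $\xi\in\Z^{10}$ orthogonal to $y_1,y_2,y_3$. By \eqref{short} with $r=1$, the mean of $\min(1,\mu)$ is $O(B^{-10/7+\e})$. The number of our fields is thus
$$\ll\lambda^{37+\e}+\lambda^{40+\e}\int_\FF B^{-10/7}dg\ll\lambda^{40-10/7+\e}=X^{27/28+\e}.$$
Summing over dyadic ranges and using Theorem \ref{main} proves Theorem \ref{main2}. $\Box$

\end{document}
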